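# The A-homotopy theory of graphs has no model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the weak A-homotopy equivalences are not the weak equivalences of any Quillen model structure on the category of graphs. The obstruction is a failure of the wedge axiom in discrete cubical homology. The result is sharp: model structures do exist for the $n$-equivalences of graphs, for every finite $n$, and for the cubical weak equivalences of directed graphs. The same construction gives model structures on directed graphs for path homology and for every page $E^{r+1}$, $r\ge1$, of the magnitude-path spectral sequence. This answers a question of Hepworth and Roff.

## 1. Introduction

A-homotopy theory [BKLW, BBLL] assigns homotopy groups $A_n(G)$ to a graph $G$. Its *weak equivalences* are the maps inducing isomorphisms on all these groups. A basic question is whether they belong to a model structure. We settle this question, together with its truncated and directed versions.

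### Previous results

- Carranza, Kapulkin and Kim [CKK] showed that the smaller class of *A-homotopy equivalences* belongs to no model structure. Their argument does not cover weak equivalences, for which Carranza and Kapulkin [CK1] constructed a fibration category.
- Kapulkin and Mavinkurve [KM] constructed a fibration category for $n$-equivalences. They asked whether it can be upgraded to a model structure, and expected not. Carranza and Kapulkin [CK2] proved that it presents homotopy $n$-types.
- For digraphs, Eldridge, Ivanov, Xu, Yau and Zhang [EIXYZ] constructed categories of fibrant objects and of cofibrant objects. They proved that the localization is the $\infty$-category of spaces.
- Digraphs form a cofibration category for path homology [CDKOSW] and for the page $E^2$ of the magnitude-path spectral sequence [HR2]. Hepworth and Roff [HR2] asked for such structures for the later pages. Livernet, Roff and Whitehouse [LRW] obtained them on $\mathbb N$-metric spaces, and on digraphs for $E^2$ only.
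- Mayer–Vietoris sequences for discrete cubical homology [BCW] are known in a range of degrees limited by the width of the overlap [BGJW1, CK2]. The lack of a general theorem is noted in [KK].

### New results

**Theorem A.** *Let $k$ be a nonzero commutative ring. Let $W$ be a class of graph maps that contains the A-homotopy equivalences, and whose members induce isomorphisms on discrete cubical cohomology with coefficients in $k$. Then $W$ is not the class of weak equivalences of a model structure on graphs. Nor is it the class of weak equivalences of a category of cofibrant objects, on all graphs or on finite graphs.*

This covers the weak A-homotopy equivalences, and the homology isomorphisms over $\mathbb Z$ or over any field.

For a pointed graph $X$, let $X\vee_dX$ consist of two copies of $X$ whose base points are joined by a path of length $d$. Let $c_j\colon X\vee_dX\to X$ be the identity on the $j$-th copy and collapse the rest to the base point.

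**Theorem B.** *For every $d\ge0$ there are an integer $p\geq 1$, a finite connected pointed graph $X$, and classes $a\in H^p(X;\mathbb Z)$ and $z\in H_{2p}(X\vee_dX;\mathbb Z)$ such that*
$$\langle c_1^*a\smile c_2^*a,\;z\rangle=\pm1 .$$

The product restricts to zero on each copy of $X$. So $H_{2p}(X)\oplus H_{2p}(X)\to H_{2p}(X\vee_dX)$ is not surjective. For $d=0$, this says that Mayer–Vietoris fails even at a cut vertex.

**Theorem C.** *Each of the following is the class of weak equivalences of a left proper combinatorial model structure, and also of a category of cofibrant objects:*

1. *the $n$-equivalences of graphs, for any finite $n\ge0$;*
2. *the cubical weak equivalences of digraphs;*
3. *the maps of digraphs inducing isomorphisms on the page $E^{r+1}$ of the magnitude-path spectral sequence, for any $r\ge1$;*
4. *the maps of digraphs inducing isomorphisms on path homology.*

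In (3) and (4) the coefficients are any commutative ring. By [CK2] and [EIXYZ], the model categories (1) and (2) present $n$-types and spaces respectively.

We do not decide the discrete homotopy hypothesis, which asserts that the localization of undirected graphs is the $\infty$-category of spaces. Theorem A shows that it cannot be realized by a Quillen equivalence on the category of graphs.

### The idea

Hepworth and Roff [HR1] showed that excision can be read off from the reachability preorder of a digraph. Their *long cofibrations* become Dwyer morphisms of preorders, the maps on which Thomason [Th] built his model structure.

We use such inclusions, with arrows reversed, as collars. Two digraphs can be joined so that no vertex is reachable from both. Then no cube or chain meets both, and this gives Theorem C(2)–(4).

In an undirected graph reachability is symmetric, so only length can keep two pieces apart. A collar of length $n+2$ suffices through degree $n$. However, a model structure would force one fixed length to work in all degrees, and Theorem B shows that none does. The proof of Theorem B combines a variance estimate with a checkerboard lattice.

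## 2. Conventions

A *digraph* is a set with a reflexive relation, and maps preserve the relation. A *graph* is a digraph whose relation is symmetric. Both categories are locally finitely presentable, and the finitely presentable objects are the finite ones. We write $I_m$ for the path graph on $\{0,\dots,m\}$ and $\square$ for the box product.

An *$n$-cube* of a graph $G$ is a map $I_1^{\square n}\to G$. For a digraph we use $(0\to1)^{\square n}$ instead. Let $|G|$ be the CW complex obtained by realizing the cubes along faces and degeneracies. Its homology is the discrete cubical homology $H_*(G)$, and we put $H^*(G)=H^*(|G|)$. Let $N(G)$ be the realization in which connections are also collapsed. We use two known facts.

- There are natural isomorphisms $A_j(G)\cong\pi_jN(G)$, for graphs and for digraphs [CK1, EIXYZ].
- The natural map $|G|\to N(G)$ is a homology isomorphism [BGJW2].

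Hence weak equivalences induce isomorphisms on $H^*(-;k)$. An *$n$-equivalence* is a map inducing bijections on $A_j$ for all $j\le n$, at all base points.

Two maps $f,g$ are *one-step homotopic* if $f(v)$ is related to $g(v)$ for every $v$. They then induce homotopic maps of realizations. A-homotopy is the equivalence relation this generates.

Categories of cofibrant objects are meant in the sense dual to Brown's [Br]. In such a category, the pushout of a weak equivalence along a cofibration is a weak equivalence.

## 3. Proof of Theorem B

We need the following standard form of the Efron–Stein inequality.

**Lemma 3.1.** *Suppose $F\colon\{0,1\}^n\to\mathbb R^{p+1}$ changes by at most $\Lambda$ in Euclidean norm along each edge. Let $\xi\in\{0,1\}^n$ be random with independent coordinates. Then*
$$\|\mathbb EF(\xi)\|_2^2\ \ge\ \mathbb E\|F(\xi)\|_2^2-n\Lambda^2/4 .$$

*Proof.* Put $t_i=\mathbb E\xi_i$ and
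$$\Delta_i=\mathbb E[F\mid\xi_1,\dots,\xi_i]-\mathbb E[F\mid\xi_1,\dots,\xi_{i-1}].$$
The $\Delta_i$ have mean zero, are mutually orthogonal in $L^2$, and sum to $F-\mathbb EF$. Each $\Delta_i$ is $\xi_i-t_i$ times an average of edge differences of $F$. So $\mathbb E\|\Delta_i\|_2^2\le t_i(1-t_i)\Lambda^2\le\Lambda^2/4$. ∎

Fix an integer $q\ge\max(10^4,d/4)$, and put
$$p=20q,\qquad R=8q.$$
Then $2R+d\le p$. Write $\|x\|=\sum_i|x_i|$. Let $X$ be the grid graph $\mathbb Z^p$ with all vertices of norm $\|x\|\ge R$ identified to a single base point $*$. It is finite and connected.

### Step 1: the class $a$

Define $\psi\colon\mathbb Z^p\to\mathbb R^p$ by $\psi(x)_i=\operatorname{sgn}(x_i)\sqrt{|x_i|}$. Then $\|\psi(x)\|_2^2=\|x\|$, and $\psi$ changes by at most $1$ along each edge.

Put $\rho=\sqrt{6q}$, and define two functions on $[0,\infty)$:

- $\eta$ equals $\rho$ on $[0,6q]$, equals $-\rho$ on $[7q,\infty)$, and is linear in between;
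- $\lambda$ equals $1$ on $[0,7q]$, equals $0$ on $[8q,\infty)$, and is linear in between.

Set
$$\varphi(x)=\bigl(\lambda(\|x\|)\,\psi(x),\ \eta(\|x\|)\bigr)\in\mathbb R^{p+1}.$$
This equals $(0,-\rho)$ when $\|x\|\ge R$, so it is a function on the vertices of $X$.

We have $\|\varphi\|_2^2\ge6q$ everywhere. When $6q\le\|x\|\le7q$ this follows from the first component, and otherwise from the second. Along an edge, $\varphi$ changes by at most
$$1+\frac{\sqrt{8q}}q+\frac{2\sqrt{6q}}q\ \le\ 1+\frac8{\sqrt q}\ \le\ 1.08 .$$

For an $n$-cube $\sigma$ of $X$ and $t\in[0,1]^n$, put
$$\Phi(\sigma,t)=\mathbb E\,\varphi(\sigma(\xi)),$$
where the $\xi_i\in\{0,1\}$ are independent with means $t_i$. This formula respects faces and degeneracies, so it defines a continuous map $\Phi\colon|X|\to\mathbb R^{p+1}$. For $n\le p+1$, Lemma 3.1 gives
$$\|\Phi(\sigma,t)\|_2^2\ \ge\ 6q-(1.08)^2\,\frac{20q+1}4\ >\ 0 .$$

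Thus $\Phi/\|\Phi\|_2$ maps the $(p+1)$-skeleton of $|X|$ to $S^p$. Restriction to that skeleton is an isomorphism on $H^p$. Let $a\in H^p(X;\mathbb Z)$ correspond to the pullback of a generator of $H^p(S^p)$.

### Step 2: the value of $a$ on the standard torus

Fix an even integer $m>2R+4$. Let $T=(\mathbb R/m\mathbb Z)^p$, divided into unit cubes. On $T$, the symbol $|x_i|$ means distance from $0$. Collapsing the vertices of norm at least $R$ gives a graph map $\kappa\colon(\mathbb Z/m)^p\to X$, and hence a cellular map $\bar\kappa\colon T\to|X|$.

We claim that
$$\langle\bar\kappa^*a,[T]\rangle=\pm1. \tag{1}$$
The left side is the degree of $\Phi\bar\kappa/\|\Phi\bar\kappa\|_2\colon T\to S^p$. We compute it at the north pole $(0,\dots,0,1)$.

Let $t$ lie in the relative interior of a cell $e$. Then $\Phi\bar\kappa(t)$ is an average of the values of $\varphi\kappa$ at the vertices of $e$, with all weights positive. For $i\le p$, the $i$-th coordinate of $\varphi\kappa$ does not take both signs on these vertices. So if the first $p$ coordinates of the average vanish, every vertex of $e$ is either $0$ or of norm at least $R$.

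The 1-skeleton of $e$ is connected and $R\ge2$. Hence either $e=\{0\}$, or all vertices of $e$ have norm at least $R$. In the second case $t$ maps to the south pole. So $0$ is the only preimage of the north pole.

For $t$ near $0$ and $i\le p$, the $i$-th coordinate of $\Phi\bar\kappa(t)$ has the same sign as $t_i$. Project the upper hemisphere to $\mathbb R^p$. On a punctured neighbourhood of $0$, the straight-line homotopy from our map to the identity then avoids $0$. The local degree is therefore $\pm1$, which proves (1).

### Step 3: the checkerboard torus

Write points of $T\times T$ as $(x,y)$, and introduce coordinates $u,v$ by
$$x_i=u_i+v_i+1,\qquad y_i=u_i-v_i .$$
Since $m$ is even, the unit cubes in the coordinates $(u,v)$ descend to a cubical decomposition of $T\times T$. Let $\Gamma$ be its 1-skeleton.

The vertices of $\Gamma$ are the integer points with $x_i+y_i$ odd for every $i$. An edge changes one pair $(x_i,y_i)$ by $(\pm1,\pm1)$. Since $x_i$ and $y_i$ are never both zero at a vertex,
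$$\|x\|+\|y\|\ge p\quad\text{at every vertex of }\Gamma. \tag{2}$$

Every graph map $f\colon\Gamma\to H$ gives a map $\bar f\colon T\times T\to|H|$, naturally in $H$. Consider the graph maps $f_1(x,y)=\kappa(x)$ and $f_2(x,y)=\kappa(y)$. Let $\omega$ generate $H^p(T;\mathbb Z)$. We claim that
$$\bar f_j^{\,*}a=\pm\operatorname{pr}_j^*\omega\qquad(j=1,2). \tag{3}$$

Let $D\subset T$ be the open box where $|x_i|<R+2$ for all $i$. On a cell of $T\times T$, each $x_i$ varies by at most $2$. Hence $\bar f_1$ is constant on $(T\setminus D)\times T$. It follows that $\bar f_1^{\,*}a$ comes from
$$H^p\bigl(T\times T,\ (T\setminus D)\times T\bigr)\cong H^p(T,T\setminus D)\cong\mathbb Z.$$
So it is an integer multiple of $\operatorname{pr}_1^*\omega$.

The subtorus given by $y_i=x_i+1$ for all $i$ is a subcomplex. The projection $\operatorname{pr}_1$ identifies it with the standard cubical torus $T$, and identifies $\bar f_1$ on it with $\bar\kappa$. By (1), the multiple is $\pm1$. The argument for $f_2$ is the same, using the subtorus $x_i=y_i+1$. This proves (3).

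### Step 4: the torus maps into the wedge

Number the connecting path of $X\vee_dX$ from $0$ to $d$. Define $w\colon\Gamma\to X\vee_dX$ by
$$
w(x,y)=\begin{cases}
\kappa(x)\text{ in the first copy}, & \|x\|\le R,\\
\text{vertex }\|x\|-R\text{ of the path}, & R\le\|x\|\le R+d,\\
\kappa(y)\text{ in the second copy}, & \|x\|\ge R+d .
\end{cases}
$$
If $\|x\|\le R+d$, then (2) gives $\|y\|\ge R$, so $\kappa(y)=*$. Thus the cases agree on their overlaps, and $c_jw=f_j$ for $j=1,2$.

Along an edge $\|x\|$ changes by at most $1$. So each edge lies within one of the three cases, and $w$ is a graph map.

Put $z=\bar w_*[T\times T]$. By (3),
$$\langle c_1^*a\smile c_2^*a,\ z\rangle=\pm\langle\omega\times\omega,\ [T\times T]\rangle=\pm1 .$$
This proves Theorem B. ∎

## 4. Proof of Theorem A

Let $X,p,a$ be as in Theorem B. For any graph $H$ equipped with two maps $c_1,c_2\colon H\to X$, put
$$\mu_H=c_1^*a\smile c_2^*a\in H^{2p}(H;k).$$
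By Theorem B, $\mu_{X\vee_dX}\ne0$. Call the set of vertices not sent to $*$ by $c_j$ its *support*.

**Lemma 4.1.** *If the supports of $c_1$ and $c_2$ are at distance greater than $2p$, then $\mu_H=0$.*

*Proof.* Let $U_j$ be the induced subgraph $c_j^{-1}(*)$. The class $c_j^*a$ vanishes on $|U_j|$, so the product vanishes on $|U_1|\cup|U_2|$. A cube of dimension at most $2p$ has diameter at most $2p$, so it misses one of the supports. Thus $|U_1|\cup|U_2|$ contains the $2p$-skeleton. Restriction to that skeleton is injective on $H^{2p}$. ∎

### No model structure

Suppose $W$ is the class of weak equivalences of a model structure. For each $\ell\geq 1$, factor $I_\ell\to *$ as an acyclic cofibration $j_\ell\colon I_\ell\to J_\ell$ followed by a fibration. This fibration is acyclic, because $I_\ell\to *$ lies in $W$.

Acyclic fibrations are characterized by a right lifting property, so they are closed under arbitrary products. Hence $\prod_\ell J_\ell\to *$ lies in $W$. It induces an isomorphism on $H^0$, so the graph $\prod_\ell J_\ell$ is connected.

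The vertices $(j_\ell(0))_\ell$ and $(j_\ell(\ell))_\ell$ are therefore joined by a path of some length $d$. Projecting this path gives, **with the same $d$ for every $\ell$**, a map
$$\gamma_\ell\colon I_d\to J_\ell,\qquad \gamma_\ell(0)=j_\ell(0),\quad\gamma_\ell(d)=j_\ell(\ell).$$

Apply Theorem B with this $d$, and then take $\ell=2p$. Form the pushout
$$P=(X\vee_\ell X)\cup_{I_\ell}J_\ell .$$
Extend $c_1$ and $c_2$ to $P$ by sending $J_\ell$ to $*$.

The map $X\vee_\ell X\to P$ is a pushout of an acyclic cofibration, so it induces an isomorphism on cohomology. Lemma 4.1 gives $\mu_{X\vee_\ell X}=0$. Therefore $\mu_P=0$.

On the other hand, $\gamma_\ell$ defines a map $X\vee_dX\to P$ commuting with $c_1$ and $c_2$. It pulls $\mu_P$ back to $\mu_{X\vee_dX}\ne0$. This is a contradiction.

### No category of cofibrant objects

Suppose there is one. Factor $*\sqcup *\to *$ as a cofibration $*\sqcup*\to J$ followed by a weak equivalence. Then $J$ is connected. Let $d$ be the distance between its two marked vertices, and apply Theorem B.

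Let $X'$ be $X$ with a path of length $p$ attached at $*$, pointed at the free end. Let $P$ be $J$ with a copy of $X$ attached at each marked vertex. Define $P'$ in the same way using $X'$. Both carry collapse maps $c_1,c_2$ to $X$.

The map $X'\sqcup X'\to X\sqcup X$ collapsing the two paths is an A-homotopy equivalence. Its pushout along the cofibration $X'\sqcup X'\to P'$ is a map $P'\to P$, which therefore lies in $W$. But $\mu_{P'}=0$ by Lemma 4.1, while $\mu_P\ne0$ because $X\vee_dX$ maps to $P$ as before. This contradiction completes the proof. ∎

## 5. Constructing model structures

In this section $W$ is one of the four classes in Theorem C. Call a map $A\to M$ *flat* if, for all maps $A\to G\to G'$ with $G\to G'$ in $W$, the induced map
$$G\cup_AM\to G'\cup_AM$$
lies in $W$.

A class of maps is *perfect* if it contains the isomorphisms, satisfies two-out-of-three, is closed under filtered colimits, and is generated by a set under filtered colimits. We use Jeff Smith's theorem in the following form.

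**Theorem 5.1** ([Lu, §A.2.6]). *In a locally presentable category, let $W$ be a perfect class and $\mathcal I$ a set of flat maps. Suppose every map with the right lifting property against $\mathcal I$ lies in $W$. Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $\mathcal I$.*

Isomorphisms form a perfect class, as do weak equivalences of simplicial sets. The preimage of a perfect class under a functor between locally presentable categories that preserves filtered colimits is perfect [Lu, §§A.2.6–A.2.7].

It follows that our four classes are perfect. For (2), use the triangulated cubical nerve. For (1), follow it by $\operatorname{cosk}_{n+1}\operatorname{Ex}^\infty$. For (3) and (4), use the homology functors themselves. All these functors preserve filtered colimits, because cubes and paths are finite.

**Proposition 5.2.** *Suppose every map $u\colon A\to B$ factors as $A\to M(u)\to B$, with the first map flat and the second in $W$. Suppose also that $M(u)$ is finite when $A$ and $B$ are. Then Theorem C holds for $W$.*

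*Proof.* Let $\mathcal I$ consist of the maps $A\to M(u)$, where $u$ runs over the maps between finite objects, up to isomorphism. Let $f\colon E\to Z$ have the right lifting property against $\mathcal I$.

In the arrow category, $f$ is the colimit of the filtered diagram of all arrows $u\colon A\to B$ between finite objects equipped with a map $u\to f$. By the lifting property, each such map factors through the arrow $M(u)\to B$, which lies in $W$. So the arrows lying in $W$ form a filtered cofinal subdiagram. Hence $f\in W$, and Theorem 5.1 gives the model structure.

For the category of cofibrant objects, take the flat maps as cofibrations. They contain the isomorphisms and are closed under composition and pushout. They contain every map $\varnothing\to B$, since adding a disjoint summand preserves $W$. Factorizations exist by hypothesis.

It remains to show that the pushout of a flat map $A\to B$ in $W$, along any $g\colon A\to G$, lies in $W$. The map $M(g)\to M(g)\cup_AB$ lies in $W$ because $A\to M(g)$ is flat. The map $M(g)\cup_AB\to G\cup_AB$ lies in $W$ because $A\to B$ is flat. By two-out-of-three, $G\to G\cup_AB$ lies in $W$. ∎

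### Proof of Theorem C(1)

We use the long cylinders of [CK2]. Put $m=n+2$. Let $M(u)$ be $A\square I_m$ with the end $A\times\{m\}$ glued to $B$ by $u$. Include $A$ as $A\times\{0\}$. Sliding along $I_m$ shows that $M(u)\to B$ is an A-homotopy equivalence.

Given $A\to G$, the graph $Y=G\cup_AM(u)$ has a height map to $I_m$. Let $U$ and $V$ be the induced subgraphs of heights less than $m$ and greater than $0$, respectively. A cube of dimension at most $n+1$ cannot meet both extreme heights. So $N(U)\cup N(V)$ contains the $(n+1)$-skeleton of $N(Y)$, and its inclusion is an $n$-equivalence.

This union is the homotopy pushout of
$$N(U)\leftarrow N(U\cap V)\to N(V).$$
The inclusion $G\to U$ is an A-homotopy equivalence, and the other two terms do not depend on $G$. Homotopy pushouts preserve $n$-equivalences, because Postnikov truncation is a left adjoint. Hence $A\to M(u)$ is flat, and Proposition 5.2 applies. ∎

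The fibrations here necessarily differ from those of [KM], where every graph is fibrant. Indeed, $\prod_\ell I_\ell$ is disconnected, so the paths $I_\ell$ cannot all be fibrant in a model structure with these weak equivalences.

### The directed collar

Fix $r\ge1$. Given maps of digraphs $G\xleftarrow{g}A\xrightarrow{u}B$, start with
$$S=G\sqcup A\sqcup B.$$
For each vertex $x\in A$, attach two new directed paths of length $r$, one from $x$ to $g(x)$ and one from $x$ to $u(x)$. Call these paths *legs*, and call the resulting digraph $Y(g,u)$. No directed path leaves $G$ or leaves $B$.

Put $M(u)=Y(\mathrm{id}_A,u)$, and include $A$ as the copy playing the role of $G$. With arrows reversed, this inclusion is a long cofibration in the sense of [HR1]. For every $g$ we have
$$G\cup_AM(u)=Y(g,u).$$

Let $\tau_1\colon M(u)\to M(u)$ collapse each leg of $\mathrm{id}_A$, including its endpoint, to its starting vertex. Let $\tau_2\colon M(u)\to B\subset M(u)$ be the projection. Both are digraph maps, and for all vertices $y$ the directed distances satisfy
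$$d(\tau_1y,y)\le r,\qquad d(\tau_1y,\tau_2y)\le r. \tag{4}$$

### Proof of Theorem C(2)

Take $r=1$. By (4), $M(u)\to B$ is a homotopy equivalence. In $Y=Y(g,u)$, let $U$ and $V$ be the induced subdigraphs on $G\cup A$ and $A\cup B$.

A directed cube has a final vertex, reachable from all its vertices. If the image of the cube meets $G$, then its final vertex maps into $G$. The same holds for $B$. So no cube meets both, and
$$N(Y)=N(U)\cup_{N(A)}N(V).$$
(Covers of this kind are also used in [EIXYZ].) This is a homotopy pushout, and $G\to U$ is a homotopy equivalence. Hence $A\to M(u)$ is flat, and Proposition 5.2 applies. ∎

## 6. Proof of Theorem C(3) and C(4)

The *reachability complex* $C(H)$ of a digraph [HR1] is spanned by the tuples $(x_0,\dots,x_n)$ of vertices with finite length
$$\operatorname{len}(x_0,\dots,x_n)=\sum_i d(x_{i-1},x_i).$$
Tuples with equal consecutive entries are set to zero. The differential is the alternating sum of deletions. Let $F_\ell C(H)$ be spanned by the tuples of length at most $\ell$. The magnitude-path spectral sequence is the spectral sequence of this filtration [As].

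Fix $r\ge1$. For a filtered complex $C$, put
$$P_{n,\ell}(C)=\operatorname{im}\bigl(H_nF_\ell C\to H_nF_{\ell+r}C\bigr),$$
and write $P_{n,\ell}(H)$ for $P_{n,\ell}(C(H))$. Following Deligne's décalage, define subcomplexes
$$(D_sC)_n=\{x\in F_{s+rn}C_n:\ \partial x\in F_{s+r(n-1)}C_{n-1}\}\qquad(s\in\mathbb Z).$$
Directly from the definitions,
$$H_n(D_sC)=P_{n,\,s+rn}(C). \tag{5}$$
For $r=1$, the complex $D_0C(H)$ consists of the chains of directed paths whose boundaries are chains of directed paths. Its homology is the usual (regular) path homology.

**Lemma 6.1.**

(a) *A digraph map induces an isomorphism on $E^{r+1}$ if and only if it induces isomorphisms on all $P_{n,\ell}$.*

(b) *Digraph maps $f,f'$ with $d(fx,f'x)\le r$ for all $x$ induce the same map on every $P_{n,\ell}$.*

(c) *For $n\in\{0,1\}$, the group $P_{n,\ell}(H)$ is zero if $\ell<n$, and equals $H_nF_{\ell+r}C(H)$ if $\ell\ge n$.*

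*Proof.* (a) Index $E^{r+1}$ by homological degree and length. The $r$-th derived exact couple is the long exact sequence
$$\cdots\to P_{n,\ell-1}\to P_{n,\ell}\to E^{r+1}_{n,\ell}\to P_{n-1,\ell-r-1}\to P_{n-1,\ell-r}\to\cdots.$$
The five lemma gives the "if" direction. The converse follows from the five lemma by induction on $\ell$, since $P_{n,\ell}=0$ for $\ell<0$.

(b) The prism operator
$$(x_0,\dots,x_n)\mapsto\sum_j(-1)^j(fx_0,\dots,fx_j,f'x_j,\dots,f'x_n)$$
is a chain homotopy from $f$ to $f'$. It raises length by at most $r$.

(c) We have $F_\ell C_n=0$ for $\ell<n$, and all vertices lie in $F_0$. A generator $(x,y)$ differs from the sum of the edges on a shortest path by the boundary of a chain in $F_{d(x,y)}$. So every class in $H_1F_{\ell+r}$ is represented in $F_1$. ∎

By (4) and Lemma 6.1(b), the projection $M(u)\to B$ induces isomorphisms on all $P_{n,\ell}$. It remains to prove that $A\to M(u)$ is flat. We use the following observation repeatedly.

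**Cone principle.** Fix a vertex $y$ and $m\ge0$. The nonempty tuples $\beta$ with $\operatorname{len}(y,\beta)\le m$ span a subcomplex, by the triangle inequality. Prepending $y$ contracts this subcomplex onto the span of $(y)$. The same holds for the tuples $\alpha$ with $\operatorname{len}(\alpha,y)\le m$, by appending $y$.

Let $Y=Y(g,u)$. Let $C^\circ\subseteq C(Y)$ be spanned by the tuples containing no interior vertex of a leg. Distances within $G$, within $A$ and within $B$ are unchanged in $Y$. Since $g$ does not increase distances,
$$d_Y(x,y)=r+d_G(gx,y)\qquad(x\in A,\ y\in G), \tag{6}$$
and likewise for $B$.

### Step 1: $C^\circ$ is a shifted mapping cone

Define $\theta\colon C(A)^{\oplus2}\to C(S)$ by $\theta(x,x')=(gx-x)+(ux'-x')$. Let $K$ be its mapping cone, filtered by
$$F_\ell K_n=F_\ell C_n(S)\oplus F_{\ell-r}C_{n-1}(A)^{\oplus2}.$$
Cones shifted in this way are standard for filtered complexes; compare [LRW].

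Let $h_g$ and $h_u$ be the prism operators from the inclusion $A\to Y$ to $g$ and to $u$. Then
$$\Theta(y,x,x')=y+h_gx+h_ux'$$
defines a filtered chain map $K\to C^\circ$. We claim that it is a quasi-isomorphism on each $F_\ell$.

Divide both sides by $F_\ell C(S)$. The target is then spanned by concatenations $(\alpha,\beta)$, where $\alpha=(x_0,\dots,x_i)$ lies in $A$ and $\beta$ is a nonempty tuple in $G$ or in $B$. Filter the target by $i$, and the source by degree in $C(A)$. In the associated graded complex of the target, the differential acts only on $\beta$.

Fix $\alpha$ and consider $\beta$ in $G$. By (6), the condition on $\beta$ is
$$\operatorname{len}(gx_i,\beta)\le\ell-r-\operatorname{len}(\alpha).$$
If the right side is negative, there is no such $\beta$. Otherwise the cone principle shows that the homology is free on the single generator $(\alpha,gx_i)$. Up to sign, this is the leading term of $h_g\alpha$. The same holds for $B$.

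So $\Theta$ is a quasi-isomorphism on the graded pieces. The filtrations are bounded below and exhaustive, which proves the claim.

### Step 2: the interior vertices of legs

We claim that
$$H_nF_\ell C^\circ\to H_nF_\ell C(Y)\quad\text{is an isomorphism if } n\ge2 \text{ or } \ell\ge r. \tag{7}$$

No directed path meets the interiors of two different legs. So $F_\ell C(Y)/F_\ell C^\circ$ is a direct sum over legs. Fix a leg $L$ from $x$ to $y$. Its summand $Q$ is spanned by tuples $(\alpha,\nu,\beta)$. Here $\nu$ is a nonempty tuple of interior vertices of $L$, while $\alpha$ lies in $A$ and $\beta$ lies in $G\sqcup B$. Both $\alpha$ and $\beta$ may be empty.

Let $Q'\subseteq Q$ be the subcomplex where $\alpha$ is empty or equals $(x)$. Let $Q''\subseteq Q'$ be the subcomplex where, in addition, $\beta$ is empty or equals $(y)$.

Filter $Q/Q'$ by the number of entries of $(\nu,\beta)$. Every path from $A$ to the interior of $L$ passes through $x$. So for fixed $(\nu,\beta)$, the graded piece is either zero or a cone complex modulo its apex $(x)$. Hence $Q/Q'$ is acyclic. The same argument at $y$ shows that $Q'/Q''$ is acyclic.

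Identify the vertices of $L$ with $\{0,\dots,r\}$. Let $\Sigma_\ell$ be the simplicial complex of subsets of diameter at most $\ell$. Then $Q''$ is the chain complex of $\Sigma_\ell$ relative to its full subcomplex on $\{0,r\}$.

The complex $\Sigma_\ell$ is discrete for $\ell=0$. For $\ell\ge1$ it is contractible, as one sees by repeatedly collapsing away the least vertex. The subcomplex is two points for $\ell<r$ and an edge for $\ell\ge r$. Thus $H_*(Q)$ is concentrated in degrees at most $1$, and vanishes for $\ell\ge r$. This proves (7).

### Step 3: flatness

Take $(y,\xi)\in F_{s+rn}K_n$, with $\xi\in C_{n-1}(A)^{\oplus2}$. Then $\theta\xi$ automatically lies in $F_{s+r(n-1)}$. It follows that
$$D_sK=\operatorname{Cone}\bigl(D_sC(A)^{\oplus2}\to D_sC(S)\bigr). \tag{8}$$
All these constructions are natural in $G$. Given $G\to G'$, write $S'$, $K'$ and $Y'$ for the corresponding objects.

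*Path homology.* Take $r=1$, so that $C^\circ=C(Y)$. Suppose $G\to G'$ is an isomorphism on path homology. By (8), $D_0K\to D_0K'$ is a quasi-isomorphism. By Step 1 and (5), $Y\to Y'$ is an isomorphism on path homology.

*The page $E^{r+1}$.* Suppose $G\to G'$ is an isomorphism on $E^{r+1}$. By Lemma 6.1(a), (5) and (8), the map $K\to K'$ is an isomorphism on all $P_{n,\ell}$. For $n\ge2$, Step 1 and (7) identify these groups with those of $Y$ and $Y'$.

Now let $n\in\{0,1\}$ and $\ell\ge n$. By Lemma 6.1(c), Step 1 and (7), we have $P_{n,\ell}(Y)=H_nF_{\ell+r}K$. Using Lemma 6.1(c) for $S$, the long exact sequence of the cone $F_{\ell+r}K$ reads
$$H_nF_\ell C(A)^{\oplus2}\to P_{n,\ell}(S)\to P_{n,\ell}(Y)\to H_{n-1}F_\ell C(A)^{\oplus2}\to P_{n-1,\ell}(S).$$
The five lemma shows that $P_{n,\ell}(Y)\to P_{n,\ell}(Y')$ is an isomorphism. For $\ell<n$ both groups vanish. By Lemma 6.1(a), $Y\to Y'$ is an isomorphism on $E^{r+1}$.

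In both cases $A\to M(u)$ is flat. Proposition 5.2 completes the proof of Theorem C. ∎
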